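\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}

\begin{document}

\title{A Packing Proof of the Weak--type Orthogonality Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Principal Inequalities}

Functions which occupy disjoint parts of the phase plane ought to be nearly
orthogonal. Their tails can destroy Bessel's inequality, but Barrionuevo and
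Lacey \cite{BL} showed that a weak--type form of it survives, in every dimension
and for spatial sets of any symmetric convex shape. Our purpose is to derive
their theorem from the Cauchy--Schwarz inequality and one comparison of volumes.
We recall the setting and the results, and then describe what is borrowed and
what is different in the proof.

A {\sl tile} is a product $s=W_s\times\Omega_s$. The frequency set $\Omega_s$
lies in an arbitrary set. The spatial set $W_s\subset\R^d$ has finite positive
volume and is of the form $c_s+B_s$, where $B_s=-B_s$ is convex. Write
\[
aW_s:=c_s+aB_s,\qquad \sigma_s(x):=\inf\{a>0\mid x\in aW_s\}.
\]
Inclusions need not be strict, $\ind{A}$ is the indicator of $A$, and $K$ stands
for constants which depend on $d$ alone.

\begin{definition}
Schwartz functions $\varphi_s$, indexed by a set of tiles $\bS$, are
{\sl adapted to} $\bS$ if $\|\varphi_s\|_2=1$ and, for all $s,t\in\bS$,
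\begin{gather}
\label{perp}
\ip{\varphi_s}{\varphi_t}=0\quad\text{whenever }\Omega_s\cap\Omega_t=\emptyset,\\
\label{decay}
|\varphi_s(x)|\le C_0|W_s|^{-1/2}(1+\sigma_s(x))^{-2d-5},\qquad x\in\R^d.
\end{gather}
\end{definition}

Taking $t=s$ in \eqref{perp} shows that no $\Omega_s$ is empty. Here is the main
theorem of \cite{BL}.

\begin{theorem}\label{main}
Let $\{\varphi_s\}$ be adapted to a set $\bS$ of pairwise disjoint tiles, and
suppose that for all $s,t\in\bS$,
\begin{gather}
\label{grid}
\Omega_s\text{ and }\Omega_t\text{ are disjoint, or one contains the other,}\\
\label{geo}
\Omega_t\supset\Omega_s\quad\text{implies}\quad B_t\subset B_s.
\end{gather}
For $f\in L^2(\R^d)$ and $\lambda>0$, let $\bS_\lambda$ consist of the
$s\in\bS$ with $|\ip{f}{\varphi_s}|\ge\lambda|W_s|^{1/2}$. Then
\[
\sum_{s\in\bS_\lambda}|W_s|\le(1+3^{d+1}C_0^2)\,\lambda^{-2}\|f\|_2^2.
\]
Equivalently, with counting measure on $\bS$,
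\[
\Bigl\|\,|W_s|^{-1/2}\ip{f}{\varphi_s}\,\ind{W_s}(x)
\Bigr\|_{L^{2,\infty}(\R^d\times\bS)}
\le(1+3^{d+1}C_0^2)^{1/2}\|f\|_2.
\]
\end{theorem}

The constant in \cite{BL} is $2+KC_0^2$. That paper has a companion result for
groups of tiles, which follows from the same comparison of volumes.

\begin{definition}\label{dcluster}
Let $\{\varphi_s\}$ be adapted to a set of tiles $\bC$, and let $I\subset\R^d$
have finite positive measure. Then $\bC$ is a {\sl cluster with shadow} $I$ if
$(a)$ its tiles are pairwise disjoint, $(b)$ their spatial sets lie in $I$,
$(c)$ the $\varphi_s$, $s\in\bC$, are pairwise orthogonal, and
\[
(d)\qquad\sum_{s\in\bC}|W_s|^{-1}
\Bigl[\int_{I^c}(1+\sigma_s(x))^{-d-1}\,dx\Bigr]^2\le C_1|I|.
\]
\end{definition}

\begin{theorem}\label{cluster}
Let $\{\varphi_s\}$ be adapted to a set of tiles $\bS$ which satisfies
\eqref{grid} and \eqref{geo} and is partitioned into clusters $\bC_I$ with
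shadows $I\in\bI$. Suppose that
\begin{equation}\label{sep}
s\in\bC_I,\quad t\in\bS\setminus\bC_I,\quad\Omega_t\supset\Omega_s
\quad\text{imply}\quad W_t\cap I=\emptyset.
\end{equation}
Let $f\in L^2(\R^d)$ and $\lambda>0$ satisfy
$|\ip{f}{\varphi_s}|\le2\lambda|W_s|^{1/2}$ for all $s\in\bS$, and
$\sum_{s\in\bC_I}|\ip{f}{\varphi_s}|^2\ge\lambda^2|I|$ for all $I\in\bI$. Then
\[
\sum_{I\in\bI}|I|\le K(1+C_1^{1/2}C_0^2)\,\lambda^{-2}\|f\|_2^2.
\]
\end{theorem}

Inequalities of this kind come from the work of Lacey and Thiele on the bilinear
Hilbert transform \cite{LT}, and \cite{BL} points to earlier forms in
\cite{L1} and \cite{P}. The survey \cite[Section 5]{L2} records the one
dimensional case of Theorem~\ref{main}. For versions with trees of tiles, see
\cite{PT} and, recently, \cite{BD}.

The proof of Theorem~\ref{main} in \cite{BL} first bounds a single inner product
$\ip{\varphi_s}{\varphi_t}$ in terms of the separation of the two tiles. It then
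sorts the tiles by the dyadic size of their coefficients, bounds
$\|\sum\ip{f}{\varphi_s}\varphi_s\|_2$ in terms of itself in each class, and
compares the off--diagonal sum with an integral. Two changes remove all four
steps. First, we test $f$ against a sum which retains only the phases of the
coefficients, so that their sizes need not be sorted. Second, we dilate both
spatial sets by the same integer $n$, and sum over the tiles before summing over
$n$. For fixed $n$ the only question is how much volume fits into $3nW_s$, and
the separation of two tiles is never estimated.

The first change is a classical device. It is the usual way to dualize weak
$L^2$, and it underlies the Hal\'asz--Montgomery inequality
\cite[Chapter 1]{M}; a related dual formulation for trees is in
\cite[Section 6]{MTT}. From \cite{BL} we keep the expansion of a square along the
order of the frequency sets, the disjointness of the spatial sets which then
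appear, and the convexity computation \eqref{three}, which is also that of the
Vitali covering lemma. What we contribute is the second change, and the short
proof which results from combining the two. No result of the cited works is
assumed. The last section, which is not needed for either Theorem, determines
how far the exponent in \eqref{decay} can be lowered.

\section{Proofs of Theorems}

Put $\psi_s:=|W_s|^{1/2}\varphi_s$ and
$\bS(s):=\{t\in\bS\mid t\ne s,\ \Omega_t\supset\Omega_s\}$.

\begin{lemma}\label{pack}
Under the hypotheses of Theorem~\ref{main}, let $\bT\subset\bS(s)$ be finite,
and let $E$ be a measurable set containing $W_t$ for all $t\in\bT$. Then
\[
\sum_{t\in\bT}|\ip{\psi_s}{\psi_t}|
\le C_0^2\sum_{n=1}^\infty n^{-d-5}\,|E\cap3nW_s|.
\]
\end{lemma}

\begin{proof}
Given $x$, let $n$ be the least integer greater than both $\sigma_s(x)$ and
$\sigma_t(x)$. Then $x\in nW_s\cap nW_t$. By \eqref{decay}, one of
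$|\psi_s(x)|$ and $|\psi_t(x)|$ is at most $C_0n^{-2d-5}$, and the other is at
most $C_0$. Hence
\begin{equation}\label{layers}
\sum_{t\in\bT}|\ip{\psi_s}{\psi_t}|
\le C_0^2\sum_{n=1}^\infty n^{-2d-5}\sum_{t\in\bT}|nW_s\cap nW_t|.
\end{equation}
If $nW_s\cap nW_t$ contains a point $x$, then $W_t\subset3nW_s$. Indeed,
$B_t\subset B_s$ by \eqref{geo}, so for $y\in W_t$, symmetry and convexity give
\begin{equation}\label{three}
y-c_s=(y-c_t)+(c_t-x)+(x-c_s)\in B_s+nB_s+nB_s\subset3nB_s.
\end{equation}
The sets $W_t$, $t\in\bT$, are pairwise disjoint, since the tiles are disjoint
and their frequency sets all contain $\Omega_s$. As $|nW_t|=n^d|W_t|$, the inner
sum on the right of \eqref{layers} is at most $n^d|E\cap3nW_s|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It is enough to bound $M:=\sum_{s\in\bF}|W_s|$ for finite
$\bF\subset\bS_\lambda$. Choose scalars $\varepsilon_s$ of modulus one so that
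$\ip{f}{\varepsilon_s\psi_s}\ge\lambda|W_s|$, and let
$g:=\sum_{s\in\bF}\varepsilon_s\psi_s$. By \eqref{perp} and \eqref{grid}, if
$s\ne t$ and $\ip{\psi_s}{\psi_t}\ne0$, then $t\in\bS(s)$ or $s\in\bS(t)$. So
the Lemma, with $E=\R^d$, gives
\[
\|g\|_2^2\le M+2\sum_{s\in\bF}\,\sum_{t\in\bF\cap\bS(s)}|\ip{\psi_s}{\psi_t}|
\le M+2\cdot3^dC_0^2M\sum_{n=1}^\infty n^{-5}.
\]
The last series is less than $3/2$. Therefore
\[
\lambda^2M^2\le|\ip{f}{g}|^2\le(1+3^{d+1}C_0^2)\,M\,\|f\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cluster}]
The tiles of $\bS$ are pairwise disjoint. Within a cluster this is $(a)$, and
for different clusters it follows from \eqref{grid}, \eqref{sep} and $(b)$.
Thus the Lemma is available.

Write $a_s:=\ip{f}{\varphi_s}$. By keeping finitely many clusters, and a large
enough finite part of each, we may assume that $\bS$ is finite, with the lower
bounds on the clusters replaced by
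\[
\lambda^2\sum_{I\in\bI}|I|\le2A,\qquad A:=\sum_{s\in\bS}|a_s|^2.
\]
Let $g:=\sum_{s\in\bS}a_s\varphi_s$, so that $A=\ip{f}{g}$. By \eqref{perp},
\eqref{grid} and $(c)$,
\[
\|g\|_2^2\le A+2\sum_{s\in\bS}|a_s|\,O_s,\qquad
O_s:=\sum_{t\in\bS(s)\setminus\bC_I}|a_t|\,|\ip{\varphi_s}{\varphi_t}|
\quad\text{for }s\in\bC_I.
\]
Use $|a_t|\le2\lambda|W_t|^{1/2}$, and then the Lemma with $E=I^c$, as
\eqref{sep} permits. Since $1+\sigma_s\le4n$ on $3nW_s$, and $\sum n^{-4}$
converges,
\begin{align*}
O_s&\le2\lambda C_0^2|W_s|^{-1/2}\sum_{n=1}^\infty n^{-d-5}|I^c\cap3nW_s|\\
&\le K\lambda C_0^2|W_s|^{-1/2}\int_{I^c}(1+\sigma_s(x))^{-d-1}\,dx.
\end{align*}
Now $(d)$ gives $\sum_sO_s^2\le KC_1C_0^4A$, whence
$\|g\|_2^2\le(1+KC_1^{1/2}C_0^2)A$ by Cauchy--Schwarz. As
$A^2\le\|f\|_2^2\|g\|_2^2$, we obtain $A\le(1+KC_1^{1/2}C_0^2)\|f\|_2^2$, as
required.
\end{proof}

\section{Counterexample and Rate of Decay}

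The proof of Theorem~\ref{main} used no smoothness, and it applies with any
exponent larger than $2d+1$ in \eqref{decay}. Iterating the comparison of
volumes gives the exact range.

\begin{proposition}
Replace $2d+5$ by $N$ in \eqref{decay}. For $N=d$, Theorem~\ref{main} holds with
no constant depending only on $d$ and $C_0$. For $N>d$ it holds, with $3^{d+1}$
replaced by a constant depending on $d$ and $N$.
\end{proposition}

\begin{proof}
We begin with the counterexample. For an integer $R\ge2$, take the cubes
$W_m=m+(-\frac12,\frac12)^d$, $m\in\mathbb{Z}^d\cap[-R,R]^d$, all with the same
frequency set. Put
\[
h(x):=(1+|x|^2)^{-d/2}e^{-|x|^2/R^2},\qquad\varphi_m(x):=h(x-m)/\|h\|_2.
\]
The norm $\|h\|_2$ is bounded above and below independently of $R$, so these
functions are adapted, with $N=d$ and with $C_0$ independent of $R$. For
$f=\ind{[-2R,2R]^d}$, every $\ip{f}{\varphi_m}$ is at least
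$\lambda:=\|h\|_2^{-1}\int_{|x|\le R}h\,dx$, and $\lambda\ge K^{-1}\log R$.
Hence $\lambda^2\sum_m|W_m|\ge K^{-1}(\log R)^2\|f\|_2^2$, and we let
$R\to\infty$.

Now let $N>d$, and fix an integer $p\ge2$ with $d+d/p<N$. The proof of
Theorem~\ref{main} needs only that $\sum_{t\in\bT}|\ip{\psi_s}{\psi_t}|$ be at
most a constant times $C_0^2|W_s|$ for finite $\bT\subset\bS(s)$. With $a$ and
$b$ running over $1,2,4,\dots$, we have
\[
|\psi_s|\le2^NC_0\sum_aa^{-N}\ind{aW_s},\qquad
|\psi_t|\le2^NC_0\sum_bb^{-N}\ind{bW_t}.
\]
It is therefore enough to show that
\begin{equation}\label{ab}
\sum_{t\in\bT}|aW_s\cap bW_t|\le9^dp\,a^d\,b^{d+d/p}\,|W_s|.
\end{equation}
Discard the $t$ for which the intersection is empty. As in \eqref{three}, the
remaining $W_t$ are disjoint subsets of $(1+a+b)W_s\subset3abW_s$. By
\eqref{grid} we can list them as $W_1,W_2,\dots$ so that their frequency sets
increase. Then \eqref{geo} and \eqref{three} show that for each $i$,
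\begin{equation}\label{chain}
\sum_{j\ge i,\ bW_j\cap bW_i\ne\emptyset}|W_j|\le(3b)^d|W_i|.
\end{equation}
We expand the $p$th power of $G:=\sum_i\ind{bW_i}$, as in a familiar proof of
the John--Nirenberg inequality for Carleson sequences:
\[
\int G^p\,dx\le p!\sum_{i_1\le\dots\le i_p}|bW_{i_1}\cap\dots\cap bW_{i_p}|
\le p^p(3b)^{dp}\sum_i|W_i|.
\]
For the second inequality, bound the volume of each nonempty intersection by
$b^d|W_{i_p}|$, and use \eqref{chain} to sum over $i_p,\dots,i_2$ in turn.
Finally, $\sum_i|W_i|\le(3ab)^d|W_s|$, and by H\"older's inequality the left
side of \eqref{ab} is at most $(a^d|W_s|)^{1-1/p}\|G\|_p$. Together these
estimates give \eqref{ab}.
\end{proof}

\end{document}
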